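\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={453pt,686pt},centering]{geometry}
\allowdisplaybreaks
\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\title{Left-invariant Einstein metrics on $S^3\times\cdots\times S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

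\begin{document}
\maketitle

\begin{abstract}
\noindent
The left-invariant Einstein metrics on $S^3\times S^3$ have recently been classified. Up to isometry, all of them are invariant under a diagonal $\SO(3)$. We study the same question on $(S^3)^n$ for arbitrary $n$. We prove that a finite group of inner symmetries forces an indecomposable Einstein metric to be $\SO(3)$-invariant, unless the group is cyclic or dihedral. This is optimal: for all large $n$ there are Einstein metrics with inner isotropy group $\OO(2)$ that are not isometric to any $\SO(3)$-invariant metric. Among the $\SO(3)$-invariant metrics, the known classification for $n\le3$ fails for every $n\ge4$. Each tree whose inner vertices have large degree gives its own irreducible Einstein metric, so that the number of Einstein metrics grows at least exponentially in $n$.
\end{abstract}

\section{Introduction and motivation}

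The subject of this paper is the Einstein equation $Ric_g=\lambda g$ for left-invariant Riemannian metrics $g$ on $G=(S^3)^n$, where $S^3=\mathrm{SU}(2)$. As in \cite{BCHL}, we sort the metrics by the compact group
\begin{equation}\label{K}
K:=\mathrm{Isom}(G,g)\cap\mathrm{Inn}(G)\subset\Ad(G)=\SO(3)^n .
\end{equation}
For $\Gamma\subset\SO(3)$ we denote by $\Gamma_d$ its diagonal copy in $\Ad(G)$. The metrics with $K\supset\SO(3)_d$ are the invariant metrics of the Ledger--Obata space $(S^3)^{n+1}/\diag(S^3)$, and we call them \emph{Ledger--Obata metrics}. The standard metric $g_n$ of this space is Einstein. Here $g_1$ is the round metric and $g_2$ is the nearly K\"ahler metric. An Einstein metric is called \emph{routine} if it is isometric to a Riemannian product of suitably scaled metrics $g_k$.

For $n=2$, Nikonorov and Rodionov \cite{NR} classified the Einstein metrics with $\dim K\ge1$. Belgun, Cort\'es, Haupt and Lindemann \cite{BCHL} showed that no further metric is invariant under a non-trivial finite group $\Gamma\not\cong\ZZ_2$. Gu and Qi \cite{GQ} recently removed the symmetry assumption. For larger $n$, the Ledger--Obata metrics were studied by Chen, Nikonorov and Nikonorova \cite{CNN}. We summarize these results as follows.

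\begin{Th}[\cite{GQ}, {\cite[Theorems 1 and 2]{CNN}}]\label{known}
Every left-invariant Einstein metric on $S^3\times S^3$ is routine, and so is every Ledger--Obata Einstein metric on $(S^3)^3$. Up to homothety, $(S^3)^n$ has at least $p(n)$ Ledger--Obata Einstein metrics, where $p(n)=e^{O(\sqrt n)}$ is the number of partitions of $n$.
\end{Th}

Two questions arise for general $n$. Which symmetries force an Einstein metric to be a Ledger--Obata metric? And is every Ledger--Obata Einstein metric routine? The second was posed in \cite{CNN}, see also \cite{NN}.

Call $g$ \emph{decomposable} if the $n$ simple ideals of the Lie algebra can be divided into two non-empty, mutually $g$-orthogonal families. Every left-invariant Einstein metric is a product of indecomposable ones, and $K$ is the product of the corresponding groups. Our first main result answers the first question. We count $\ZZ_2\times\ZZ_2$ among the dihedral groups.

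\begin{Th}\label{main}
\begin{enumerate}
\item[(a)] Let $g$ be an indecomposable left-invariant Einstein metric on $(S^3)^n$. Then $K$ is conjugate to the diagonal copy of one of the groups
\[
\{e\},\quad \ZZ_2,\quad \ZZ_2\times\ZZ_2,\quad \SO(2),\quad \OO(2),\quad \SO(3).
\]
In particular, if $g$ is invariant under a finite group $\Gamma\subset\Ad(G)$ that is neither cyclic nor dihedral, then $g$ is a Ledger--Obata metric up to an inner automorphism.
\item[(b)] There is an $n_0$ such that for every $n\ge n_0$ the group $(S^3)^n$ carries an indecomposable left-invariant Einstein metric with $K=\OO(2)_d$. This metric is not isometric to any Ledger--Obata metric.
\end{enumerate}
\end{Th}

Since $\OO(2)$ contains all finite cyclic and dihedral groups, (b) shows that the assumption on $\Gamma$ in (a) is optimal. For three factors we obtain a classification.

\begin{Cor}\label{three}
Let $g$ be a left-invariant Einstein metric on $(S^3)^3$ such that $K$ is not conjugate to a subgroup of $\OO(2)_d$. Then $g$ is homothetic to one of the three routine metrics.
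\end{Cor}

Our second main result answers the second question for all $n$. Irreducibility is meant in the sense of de Rham.

\begin{Th}\label{many}
\begin{enumerate}
\item[(a)] For every $n\ge4$ there are at least $\lfloor (n-1)/2\rfloor$ pairwise non-homothetic, irreducible, non-routine Ledger--Obata Einstein metrics on $(S^3)^n$.
\item[(b)] There is an absolute constant $D$ with the following property. To every tree with $n+1\ge3$ leaves, all of whose other vertices have degree at least $D$, one can assign an irreducible Ledger--Obata Einstein metric on $(S^3)^n$ such that non-isomorphic trees give non-homothetic metrics.
\item[(c)] There is a constant $c>1$ such that for all $n\ge4$ the group $(S^3)^n$ has at least $c^n$ pairwise non-homothetic irreducible left-invariant Einstein metrics.
\end{enumerate}
\end{Th}

Apart from \cite{CNN}, the closest earlier work is that of Yan and Deng \cite{YD}, who obtain non-product Einstein metrics on semisimple groups from Riemannian submersions. Submersions yield particular examples when $n$ or $n+1$ is composite, and we claim no novelty for those. The point of Theorem~\ref{many} is the full range $n\ge4$ and the exponential growth.

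We do not obtain a complete classification for any $n\ge3$, and we do not decide whether $K$ can be finite. We have not computed $n_0$, nor tried to improve the value $D=10^{15}$ given by the proof. Theorem~\ref{known} is used only for Corollary~\ref{three}. The other proofs do not rely on computer algebra.

\section{Preliminaries}

Let $\ff=\mathfrak{su}(2)$ and $\fg=\ff^n=\ff\otimes\RR^n$, so that $[X\otimes a,Y\otimes b]=[X,Y]\otimes ab$ with the componentwise product $ab$. Let $Q$ be $-\frac12$ times the Killing form. Then $(\ff,Q)$ is $\RR^3$ with the cross product. Determinants of metrics are taken with respect to $Q$. For a $g$-orthonormal basis $(e_i)$ of $\fg$ we have \cite[Chapter 7]{Besse}
\begin{align}
Ric_g(X,X)&=Q(X,X)-\tfrac12\sum_i|[X,e_i]|^2+\tfrac14\sum_{i,j}g([e_i,e_j],X)^2,\label{Ric}\\
S(g)&=\sum_iQ(e_i,e_i)-\tfrac14\sum_{i,j}|[e_i,e_j]|^2,\qquad dS(\dot g)=-\langle Ric_g,\dot g\rangle_g .\label{S}
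\end{align}

Let $\fg=\fg'\oplus\fg''$ be a sum of two ideals. The orthogonal complement of $\fg'$ is the graph of a linear map $W:\fg''\to\fg'$. Put $g'=g|_{\fg'}$ and $g''(Y,Y)=|Y+WY|^2$. The data $(g',g'',W)$ parameterize the metrics, and $\det g=\det g'\det g''$. Let $(Y_b)$ be a $g''$-orthonormal basis. Inserting the vectors $Y_b+WY_b$ and an orthonormal basis of $\fg'$ into \eqref{S} gives
\begin{equation}\label{sub}
S(g)=S(g')+S(g'')-\alpha-\beta,
\end{equation}
where, with norms and adjoints taken in $(\fg',g')$,
\[
\alpha=\tfrac14\sum_{b,c}\bigl|[WY_b,WY_c]-W[Y_b,Y_c]\bigr|^2,\qquad
\beta=\tfrac14\sum_b\bigl|\ad_{WY_b}+\ad_{WY_b}^*\bigr|^2 .
\]

Next we describe the Ledger--Obata metrics. Let $V=\{0,\dots,n\}$. We identify $\RR^n$ with the functions on $V$ that vanish at $0$, and also with $\RR^V$ modulo constants. The Ledger--Obata metrics are the metrics $Q\otimes L$, where $L$ is a scalar product on this space. We write $L(a)=L(a,a)$. Every quadratic form on the space has unique \emph{weights}, which for $L$ we denote by $w_{ij}$:
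\[
L(a)=\sum_{\{i,j\}\subset V}w_{ij}(a_i-a_j)^2 .
\]
The weights may have either sign. They are all equal exactly for the multiples of $g_n$.

Choose an $L$-orthonormal basis $(\varphi_p)$ of functions vanishing at $0$, and put
\[
v_i=(\varphi_p(i))_p\in\RR^n,\qquad Y(ij,kl)=\langle v_i-v_j,v_k-v_l\rangle,\qquad R_{ij}=Y(ij,ij).
\]
Thus $Y(ij,kl)$ is the product of the functionals $a_i-a_j$ and $a_k-a_l$ in the metric dual to $L$. We also need the symmetric bilinear forms
\begin{equation}\label{B}
B_a(b,c):=L(ab,c)+L(b,ac)-L(a,bc)=\sum_{\{i,j\}}w_{ij}(a_i+a_j)(b_i-b_j)(c_i-c_j).
\end{equation}

\begin{Lem}\label{ricci}
For $g=Q\otimes L$ we have $2Ric_g=Q\otimes\rho$, where for $a_0=0$
\begin{equation}\label{rho}
\rho(a)=2\sum_ia_i^2-2\sum_pL(a\varphi_p)+\sum_{p,q}L(a,\varphi_p\varphi_q)^2 .
\end{equation}
The weights of the form $\rho-L$ are
\begin{equation}\label{E}
\cE_{ij}(w)=w_{ij}(2R_{ij}-1)-\sum_{k\ne i}\sum_{l\ne j}w_{ik}w_{jl}\,Y(ik,jl)^2 .
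\end{equation}
\end{Lem}

\begin{proof}
Formula \eqref{rho} follows from \eqref{Ric}, because $\sum_r Q([X,E_r],[X,E_r])=2Q(X,X)$ for a $Q$-orthonormal basis $(E_r)$ of $\ff$. Put $M_{pq}=L(a\varphi_p,\varphi_q)$ and $M'_{pq}=L(a,\varphi_p\varphi_q)$. Then $\rho(a)=2\tr M^2-2|M|^2+|M'|^2$ and $B_a=M+M^T-M'$. Hence $|B_a|^2=\rho(a)+4(|M|^2-\langle M,M'\rangle)$, where
\begin{align*}
|M|^2-\langle M,M'\rangle
&=\sum_{\{i,j\}}w_{ij}\bigl(|a_iv_i-a_jv_j|^2-(a_i-a_j)(a_i|v_i|^2-a_j|v_j|^2)\bigr)\\
&=\sum_{\{i,j\}}w_{ij}R_{ij}a_ia_j .
\end{align*}
So $\rho(a)=|B_a|^2-4\sum_{\{i,j\}} w_{ij}R_{ij}a_ia_j$. This expression does not change when a constant is added to $a$, since $B_1=2L$ and $\tr B_a=\sum_{\{i,j\}} w_{ij}R_{ij}(a_i+a_j)$. The weights of a form $q$ are $-q(\delta_i,\delta_j)$, where $\delta_i$ is the indicator function of $i$. This gives \eqref{E}.
\end{proof}

To distinguish metrics we use the following result.

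\begin{Th}[Nikolayevsky--Nikonorov \cite{NN}]\label{NN}
Let $F$ be a compact connected simple Lie group. With any invariant metric, $F^m/\diag(F)$ is isometric to a product of spaces $F^{m_j}/\diag(F)$ with irreducible invariant metrics. If the metric is irreducible, then the connected isometry group is the image of $F^m$.
\end{Th}

\begin{Lem}\label{iso}
\begin{enumerate}
\item[(i)] If two irreducible Ledger--Obata metrics are isometric, then their weights agree up to a permutation of $V$.
\item[(ii)] If $Q\otimes L$ is reducible, then $V=\{p\}\sqcup V_1\sqcup V_2$ with $V_1,V_2\ne\emptyset$, such that $w_{ij}=0$ and $Y(ip,jp)=0$ for all $i\in V_1$, $j\in V_2$.
\item[(iii)] If a left-invariant metric on $G$ is isometric to a Ledger--Obata metric, then $\dim K\ge3$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) We may assume that the isometry fixes the base point. By Theorem~\ref{NN} it induces an automorphism of $\ff^{n+1}$ preserving the diagonal. Such an automorphism is a permutation of the factors, followed by one automorphism of $\ff$ applied to all factors. The latter preserves $Q$.

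(ii) The de Rham distributions are invariant under the connected isometry group. So there is a non-trivial $L$-orthogonal splitting $\RR^n=U\oplus U'$ such that $\ff\otimes U$ and $\ff\otimes U'$ are parallel. By integrability, $U$ and $U'$ are closed under multiplication. Hence $U+\RR1$ and $U'+\RR1$ consist of the functions that are constant on the blocks of two partitions $\Pi$ and $\Pi'$ of $V$. Form the bipartite graph whose vertices are these blocks and in which each point of $V$ is an edge joining its two blocks. It has $n+2$ vertices and $n+1$ edges, and it is connected because $U\cap U'=0$. So it is a tree.

The Koszul formula reads $2g(\nabla_{X\otimes a}Y\otimes b,Z\otimes c)=Q([X,Y],Z)B_a(b,c)$. Therefore $B_a(U,U')=0$ for all $a$. Let $b,c$ be the indicator functions of the two blocks containing $j$, and let $i$ lie in neither block. Then $0=B_{\delta_i}(b,c)=w_{ij}$. Thus $w_{ij}=0$ unless $i$ and $j$ are adjacent edges of the tree. Since $|\Pi|,|\Pi'|\ge2$, the tree is not a star, and some edge $p$ separates the other edges into two non-empty sets $V_1,V_2$. In the coordinates $a_i-a_p$ the matrix of $L$ is block diagonal. Hence so is its inverse $(Y(ip,jp))_{i,j}$.

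(iii) Let $s$ be the number of de Rham factors. By Theorem~\ref{NN}, the Killing fields form the Lie algebra $\ff^{n+s}$. The isotropy algebra $\ff^s$ is the sum of the diagonals of $s$ groups of factors. The left translations give an embedding $\fg\to\ff^{n+s}$. Its $k$-th component is either zero or of the form $X\mapsto A_kX_{i(k)}$ with $A_k\in\SO(3)$.

Suppose that no component is zero. Then the intersection of $\fg$ with the isotropy algebra is described by $n+s$ equations $A_kX_{i(k)}=Z_{j(k)}$ in the $n+s$ unknown vectors $X_i,Z_j$. View the equations as the edges of a graph on the unknowns. Some connected component has at most one cycle. Every rotation has a fixed vector, so there is a non-zero solution. This is impossible, since $G$ acts freely. Hence some ideal $\ff$ of Killing fields commutes with all left translations. It generates isometric right translations, and $\dim K\ge3$.
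\end{proof}

\section{Left-invariant Einstein metrics invariant under a subgroup of $\Ad(G)$}

We first determine the possible groups $K$. The next lemma rests on rescaling $W$, a variation which for $n=2$ is used in \cite{GQ}. It extends the treatment of involutions of trace $2$ in \cite{BCHL}.

\begin{Lem}\label{abelian}
Let $g$ be Einstein and let $\fg=\fg'\oplus\fg''$ be a sum of ideals. If the image of $W$ lies in an abelian subalgebra, then $W=0$.
\end{Lem}

\begin{proof}
Replacing $W$ by $tW$ preserves the volume and multiplies $\alpha+\beta$ by $t^2$. Since $S$ is critical at $t=1$, we get $\alpha=0$. So $W$ vanishes on $[\fg'',\fg'']=\fg''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $\sigma=(\sigma_1,\dots,\sigma_n)\in K$, and suppose that the rotation angles $\theta_i\in[0,\pi]$ of the $\sigma_i$ are not all equal. Let $\theta$ be the largest. Let $\fg'$ be the sum of the simple ideals with $\theta_i=\theta$, and $\fg''$ the sum of the others. The map $W$ commutes with $\sigma$, and $1$ is the only eigenvalue that $\sigma$ has on both $\fg'$ and $\fg''$. So $W$ takes values in the sum of the rotation axes, which is abelian. By Lemma~\ref{abelian} the metric is decomposable, a contradiction.

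Hence the $n$ projections $K\to\SO(3)$ have the same character. They are therefore conjugate under $\OO(3)=\SO(3)\times\{\pm1\}$, and thus under $\SO(3)$. So we may assume $K\subset\SO(3)_d$. Then $K$ consists of the rotations that commute with all $3\times3$ blocks $g_{jl}$ of $g$. A matrix commuting with a rotation of order greater than $2$ commutes with all rotations about the same axis. So either $K$ contains a circle, or all its elements have order at most $2$. This gives the list.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{three}]
If $g$ is decomposable, it is the product of a round $S^3$ and an Einstein metric on $S^3\times S^3$. Otherwise it is isometric to a Ledger--Obata metric, by Theorem~\ref{main}(a). In both cases Theorem~\ref{known} applies.
\end{proof}

\subsection{The case $K\cong\OO(2)$}

In this subsection we prove Theorem~\ref{main}(b). The idea is to arrange the factors in a long cycle, which is closed up with a half turn. In the resulting class of metrics, the scalar curvature almost attains the value of the bi-invariant metric a second time, on the far side of a barrier.

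Let $\OO(2)\subset\SO(3)$ be the stabilizer of the third coordinate axis, and let $\tau=\diag(-1,-1,1)$. For $n$ a power of $2$, let $\cM_n$ be the set of metrics of determinant $1$ that are invariant under $\OO(2)_d$ and under the automorphism
\[
(X_1,\dots,X_n)\mapsto(X_2,\dots,X_n,\tau X_1).
\]
Such a metric has blocks $g_{jl}=\diag(c^-(l-j),c^-(l-j),c^+(l-j))$, where
\[
c^+(t)=\frac1n\sum_{k\text{ even}}\ell_ke^{i\pi kt/n},\qquad
c^-(t)=\frac1n\sum_{k\text{ odd}}\ell_ke^{i\pi kt/n},\qquad k\in\ZZ_{2n}.
\]
The numbers $\ell_k=\ell_{-k}>0$ are the eigenvalues of $g$, those with odd $k$ being counted twice. The inverse matrix has the same form, with $\ell_k^{-1}$ in place of $\ell_k$. Put $\cS=\frac2{3n}S$, so that $\cS(Q)=1$. Inserting the Fourier sums into \eqref{S} gives
\begin{equation}\label{triple}
\cS=\frac1{n^2}\sum_{q,r\text{ odd}}\kappa(\ell_q,\ell_r,\ell_{q+r}),\qquad
\kappa(x,y,z)=\frac{2(xy+yz+zx)-x^2-y^2-z^2}{3xyz}.
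\end{equation}

Write $g=Q(e^u\cdot,\cdot)$. Then $\cM_n$ becomes a vector space of commuting traceless symmetric matrices $u$, which we equip with the norm $\|u\|^2=\frac1{3n}\tr u^2$. The Ricci endomorphism has the symmetries of $g$. So by \eqref{S} the gradient of $\cS$ on $\cM_n$ is
\begin{equation}\label{grad}
\nabla\cS=\cS\cdot\mathrm{Id}-2Ric_g ,
\end{equation}
and the critical points are the Einstein metrics in $\cM_n$. The next lemma is a compactness statement of the type introduced by Wang and Ziller \cite{WZ}.

\begin{Lem}\label{compact}
The set $\{g\in\cM_n\mid\cS(g)\ge\frac12\}$ is compact.
\end{Lem}

\begin{proof}
For $x\le y\le z$ we have $3\kappa\le 4/y-(z-y)^2/(xyz)$. Let $m=\ell_q$ be the smallest eigenvalue with odd index. Every triple in \eqref{triple} has two odd indices, so $y\ge m$. Hence $\cS\ge\frac12$ implies $m\le\frac83$, and $(z-y)^2/(xyz)\le4n^2/m$ for every triple. If the triple contains $\ell_q$, then $x\le m$ and thus $z\le(4n^2+2)y$. The triples $(\ell_q,\ell_{jq},\ell_{(j+1)q})$ all occur, so that
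\[
\ell_{(j+1)q}\le(4n^2+2)\max(m,\ell_{jq}).
\]
Since $n$ is a power of $2$, the odd number $q$ generates $\ZZ_{2n}$. So all eigenvalues are bounded above. As $\det g=1$, they are also bounded away from $0$.
\end{proof}

For $n\ge2$, let $\fg'$ and $\fg''$ be the sums of the factors in even and in odd position, respectively. Put
\[
\nu(g)=\tfrac2{3n}\log\det g',\qquad \nu_0=\tfrac12\log2 .
\]
Then $e^{-\nu}g'$ and $e^{\nu}g''$ belong to $\cM_{n/2}$. Let $P$ be the $g$-orthogonal projection onto $\fg'$. For every tangent vector $\dot u$ of $\cM_n$ we have
\begin{equation}\label{CS}
|\tr P\dot u|=|\tr(P-\tfrac12)\dot u|\le\tfrac{3n}2\|\dot u\| .
\end{equation}
Since $d\nu(\dot u)=\frac2{3n}\tr P\dot u$, the function $\nu$ is $1$-Lipschitz.

\begin{Lem}\label{barrier}
Suppose that $\cS\le1$ on $\cM_n$ and on $\cM_{n/2}$. Then $\cS\le1-10^{-4}$ on the set $\{\nu=\nu_0\}\subset\cM_n$.
\end{Lem}

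\begin{proof}
If $g'$ is replaced by $tg'$, then \eqref{sub} becomes $S(g')/t+S(g'')-t\alpha-\beta$. Differentiating at $t=1$ gives $\tr(P\,Ric_g)=S(g')+\alpha$. Hence
\[
S(g)+\tr(P\,Ric_g)\le2S(g')+S(g'')\le\tfrac{3n}4(2e^{-\nu}+e^\nu).
\]
By \eqref{grad} and \eqref{CS}, we have $\tr(P\,Ric_g)\ge\frac{3n}4(\cS-\|\nabla\cS\|)$. Thus, everywhere on $\cM_n$,
\begin{equation}\label{gap}
3\cS-\|\nabla\cS\|\le2e^{-\nu}+e^{\nu}=2\sqrt2\cosh(\nu-\nu_0).
\end{equation}
Suppose that $\nu(u_0)=\nu_0$ and $\cS(u_0)>1-10^{-4}$. Let $u_1$ maximize $\cS(u)-\|u-u_0\|^2$. Then $\cS(u_1)>1-10^{-4}$ and $\|u_1-u_0\|\le0.01$. Consequently $\|\nabla\cS(u_1)\|\le0.02$ and $|\nu(u_1)-\nu_0|\le0.01$. At $u_1$ the left-hand side of \eqref{gap} exceeds $2.97$, while the right-hand side is less than $2.83$. This is a contradiction.
\end{proof}

The test metrics in the next proof are discrete versions of the Sobolev metrics on loop groups, whose curvature was studied by Freed \cite{Freed}.

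\begin{Lem}\label{test}
For every sufficiently large power of two $n$ there is a $g\in\cM_n$ with $\nu(g)>\nu_0$ and $\cS(g)>1-10^{-4}$.
\end{Lem}

\begin{proof}
Let $\frac34<\gamma<1$ and $h(\theta)=|1-e^{i\theta}|$. Put
\[
\ell_k=h(\pi k/n)^{2\gamma}\quad(k\ne0),\qquad \ell_0=(4n)^{-2\gamma}.
\]
The product of the numbers $h(\pi k/n)$ equals $2$ over the odd $k$ and $n$ over the even $k\ne0$. So $\det g=1$. The eigenvalues of $g'$ are $(\ell_k+\ell_{k+n})/2$. They are at least $4^\gamma/2>\sqrt2$, because $h(\theta)^2+h(\theta+\pi)^2=4$. So $\nu(g)>\nu_0$.

To estimate $\cS$ we use the factorization
\begin{equation}\label{heron}
\kappa(a^2,b^2,c^2)=\frac{(a+b+c)(-a+b+c)(a-b+c)(a+b-c)}{3a^2b^2c^2}.
\end{equation}
The function $h^\gamma$ is even and subadditive, and $\ell_0$ is the smallest eigenvalue. Hence all terms in \eqref{triple} are non-negative, and so is
\[
\kappa_\gamma(\theta,\phi):=\kappa\bigl(h(\theta)^{2\gamma},h(\phi)^{2\gamma},h(\theta+\phi)^{2\gamma}\bigr).
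\]
Away from the three circles $\theta=0$, $\phi=0$ and $\theta+\phi=0$, the sum \eqref{triple} is a Riemann sum of the continuous function $\kappa_\gamma$. Therefore
\[
\liminf_{n\to\infty}\cS(g)\ge J(\gamma):=\frac1{4\pi^2}\int_{(\RR/2\pi\ZZ)^2}\kappa_\gamma\,d\theta\,d\phi .
\]
It suffices to prove that $\liminf_{\gamma\to1}J(\gamma)\ge1$.

Let $\Omega$ be the hexagon $|\theta|,|\phi|,|\theta+\phi|<\delta$, for a small $\delta>0$. By Heron's formula, \eqref{heron} equals $1/(3r^2)$, where $r$ is the circumradius of the triangle with sides $a,b,c$. So $\kappa_\gamma\to\frac13$ almost everywhere as $\gamma\to1$. By Fatou's lemma, the complement of $\Omega$ contributes at least $\frac13-O(\delta^2)$ in the limit.

The hexagon consists of six triangles, which contribute equally by symmetry. Put $\varepsilon=1-\gamma$ and parameterize one triangle by $\theta=xt$, $\phi=(1-x)t$ and $t=e^{-y/\varepsilon}$, where $0<x<1$ and $y>-\varepsilon\log\delta$. Then $d\theta\,d\phi=\varepsilon^{-1}t^2\,dx\,dy$. Fix $x$ and $y>0$, and let $\varepsilon\to0$, so that $t^2=o(\varepsilon)$. After division by $t^\gamma$, the three sides are
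\[
x-\varepsilon x\log x,\qquad (1-x)-\varepsilon(1-x)\log(1-x),\qquad 1,
\]
up to $o(\varepsilon)$. Since $\kappa$ is homogeneous of degree $-1$, formula \eqref{heron} yields
\[
\varepsilon^{-1}t^2\kappa_\gamma\longrightarrow\frac83\,e^{-2y}\Bigl(-\frac{\log x}{1-x}-\frac{\log(1-x)}x\Bigr).
\]
By Fatou's lemma, $\Omega$ contributes at least $\frac6{4\pi^2}\cdot\frac83\cdot\frac12\cdot\frac{\pi^2}3=\frac23$ in the limit. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Suppose that for every power of two $n$ the metric $Q$ is the only Einstein metric in $\cM_n$. By Lemma~\ref{compact} the maximum of $\cS$ is attained, so $\cS\le1$ on every $\cM_n$. For large $n$, Lemmas~\ref{compact} and~\ref{test} show that $\cS$ attains a maximum greater than $1-10^{-4}$ on $\{\nu\ge\nu_0\}$. By Lemma~\ref{barrier} it does so at a point with $\nu>\nu_0$. This is a critical point different from $Q$, a contradiction.

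So let $n_0\ge2$ be the least power of two such that $\cM_{n_0}$ contains an Einstein metric $g\ne Q$. There is an odd $d$ such that $c^+(d)$ and $c^-(d)$ are not both zero. Otherwise $g$ would be a product of two Einstein metrics from $\cM_{n_0/2}$, and hence equal to $Q$. Since $d$ generates $\ZZ_{n_0}$, the metric $g$ is indecomposable. By part (a), either $K=\OO(2)_d$ or $K$ is conjugate to $\SO(3)_d$.

In the second case there are $A_j\in\SO(3)$ such that each $g_{jl}$ is a multiple of $A_jA_l^{-1}$. Then the product of the blocks $g_{j,j+d}$ along the cycle $j=d,2d,\dots,n_0d$ modulo $n_0$ is a scalar matrix. But $c^-(t+n_0)=-c^-(t)$, and the cycle wraps around an odd number of times. So this product equals
\[
\diag\bigl(-c^-(d)^{n_0},\,-c^-(d)^{n_0},\,c^+(d)^{n_0}\bigr),
\]
which is not scalar because $n_0$ is even. Hence $K=\OO(2)_d$.

Finally let $n>n_0$, and scale $g$ to have the Einstein constant $\frac12$ of $Q$. Consider the metric
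\[
g+\sum_{j>n_0}Q(X_j-X_1,X_j-X_1)
\]
on $(S^3)^n$. The substitution $x_j\mapsto x_jx_1^{-1}$ for $j>n_0$ identifies it with the product of $g$ and round spheres, so it is Einstein. It is indecomposable and $\OO(2)_d$-invariant. By part (a), its group $K$ acts faithfully on the first $n_0$ factors, where it preserves the quotient metric $g$. So again $K=\OO(2)_d$. The last assertion of the theorem follows from Lemma~\ref{iso}(iii).
\end{proof}

\subsection{The case $K\cong\SO(3)$}

In this subsection we prove Theorem~\ref{many}. We normalize the Einstein constant to $\frac12$. The equation then reads $\rho=L$, and homothetic solutions are isometric.

\begin{proof}[Proof of Theorem~\ref{many}(a)]
By \eqref{S} and \eqref{rho}, the solutions are the critical points of $\sigma+\log\det L$, where
\[
\sigma=\tfrac23S=2\sum_{i\in V}\sum_p\varphi_p(i)^2-\sum_{p,q}L(\varphi_p\varphi_q).
\]
Here we may add constants $b_p$ to the $\varphi_p$. Indeed, both terms then change by $4\sum_i\langle b,v_i\rangle+2(n+1)|b|^2$, because $\sum_pL(\varphi_q\varphi_p,\varphi_p)=\sum_i\varphi_q(i)$.

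Let $V=V_1\sqcup V_2$ with $d_r=|V_r|\ge2$, and put $m=n+1$. The scalar products invariant under all permutations of $V_1$ and of $V_2$ are
\[
L(a)=\mu(\bar a_1-\bar a_2)^2+\sum_{r=1,2}\frac1{d_r\xi_r}\sum_{i\in V_r}(a_i-\bar a_r)^2,\qquad\mu,\xi_1,\xi_2>0,
\]
where $\bar a_r$ is the mean of $a$ on $V_r$. As $\rho$ has the same symmetries, it suffices to find critical points within this family. Use the basis formed by $\mu^{-1/2}1_{V_1}$ and by functions of mean zero supported on $V_1$ or on $V_2$. It gives
\[
\sigma+\log\det L=\frac1\mu+\log\mu+\sum_r(d_r-1)\bigl((d_r+2)\xi_r-\mu\xi_r^2-\log\xi_r\bigr)+\text{const}.
\]
With $s_r=\mu\xi_r$, the critical point equations are
\[
\mu=1+(d_1-1)s_1^2+(d_2-1)s_2^2,\qquad F_r:=\mu+2s_r^2-(d_r+2)s_r=0\quad(r=1,2).
\]
We eliminate $\mu$ by the first equation. Every real solution has $\mu,s_1,s_2>0$.

The weights are all equal exactly for $(s_1,s_2)=(d_2/m,d_1/m)$. This point is a solution, and the Jacobian determinant of $(F_1,F_2)$ there is $d_1d_2(4-m)/m\ne0$. So $F_2$ changes sign on the ellipse $F_1=0$ and has a second zero on it. This gives an Einstein metric whose weights are not all equal. The weights between $V_1$ and $V_2$ equal $\mu/(d_1d_2)\ne0$, so the metric is irreducible by Lemma~\ref{iso}(ii). It is non-routine by Lemma~\ref{iso}(i).

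The permutation groups belonging to two different splittings of $V$ generate the full symmetric group. By Lemma~\ref{iso}(i), the $\lfloor(n-1)/2\rfloor$ choices of $\{d_1,d_2\}$ therefore give non-isometric metrics.
\end{proof}

For part (b) we start from a product of round spheres, one for each edge of the tree. We perturb it and divide by one copy of $S^3$ for each inner vertex. The next lemma is the form of O'Neill's formula \cite[Chapter 9]{Besse} that we need.

Let now $V=V_0\sqcup N$ be any finite set with $0\in V_0$, and let $L$ be a scalar product on the functions vanishing at $0$. Call such a function \emph{harmonic} if it is $L$-orthogonal to all functions supported on $N$. Harmonic extension defines a scalar product $\bar L$ for the set $V_0$. We denote its form \eqref{rho} by $\bar\rho$. For $i,j,k,l\in V_0$, the numbers $Y(ij,kl)$ are the same for $L$ and $\bar L$. Let $\cG$ be the inverse of the matrix $(L(\delta_s,\delta_t))_{s,t\in N}$, extended by zero to $V\times V$.

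\begin{Lem}\label{quot}
For harmonic $a$ we have $\bar\rho(a|_{V_0})=\rho(a)+C(a)$, where
\begin{equation}\label{C}
C(a)=\sum_{s\ne i}\sum_{t\ne j}w_{si}w_{tj}\,\cG_{st}\bigl(2Y(si,tj)-\cG_{ij}\bigr)(a_s-a_i)(a_t-a_j)
\end{equation}
and the sums run over ordered pairs in $V$.
\end{Lem}

\begin{proof}
Choose an orthonormal basis consisting of harmonic functions $\varphi_p$ and functions $\psi_\alpha$ supported on $N$. Then $\cG_{st}=\sum_\alpha\psi_\alpha(s)\psi_\alpha(t)$, and $\bar L(b|_{V_0})=L(b)-\sum_\alpha L(b,\psi_\alpha)^2$ for all $b$. Every product containing a factor $\psi_\alpha$ is orthogonal to all harmonic functions. With $M_{\alpha\beta}=L(a\psi_\alpha,\psi_\beta)$, formula \eqref{rho} gives
\[
\bar\rho(a|_{V_0})-\rho(a)=2\sum_{p,\alpha}L(a\varphi_p,\psi_\alpha)^2+2|M|^2-2\tr M^2 .
\]
By \eqref{B}, $B_{\psi_\alpha}(a,\varphi_p)=-L(a\varphi_p,\psi_\alpha)$ and $B_{\psi_\alpha}(a,\psi_\beta)=M_{\alpha\beta}-M_{\beta\alpha}$. So the difference equals $2\sum_\alpha|B_{\psi_\alpha}(a,\cdot)|^2-|M-M^T|^2$. It remains to insert
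\begin{align*}
B_{\psi_\alpha}(a,b)&=\sum_{s\ne i}w_{si}\psi_\alpha(s)(a_s-a_i)(b_s-b_i),\\
M_{\beta\alpha}-M_{\alpha\beta}&=\sum_{s\ne i}w_{si}\psi_\alpha(s)(a_s-a_i)\psi_\beta(i).\qedhere
\end{align*}
\end{proof}

Let $T$ be a tree as in Theorem~\ref{many}(b), with $D=10^{15}$. Let $V_0$ be its set of leaves, $N$ its set of inner vertices and $E$ its set of edges, and let $d_s$ be the degree of $s$. We identify a pair $\{i,j\}\subset V$ with the path $f=[i,j]\subset E$, which has $|f|$ edges. Let $w^0_f=1$ if $|f|=1$, and $w^0_f=0$ otherwise. We write $C(w)$ for the weights of \eqref{C}, regarded as a form on all functions. By Lemma~\ref{quot}, the metric $Q\otimes\bar L$ is Einstein if $L$ is positive definite and
\begin{equation}\label{goal}
\cE(w)+C(w)=0 .
\end{equation}
We solve this equation with $w=w^0+x$, by means of estimates that do not depend on $T$.

For $e,e'\in E$ let $[e,e']$ be the shortest path containing both edges. For weights $x$ and for $E\times E$ matrices $X$ put
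\begin{gather*}
\|x\|_0=\max_{e_0\in E}\sum_{f\ni e_0}9^{|f|}|x_f|,\qquad
\|x\|_1=\max_{e_0\in E}\sum_{f\ni e_0}|f|\,9^{|f|}|x_f|,\\
\|X\|=\max_{e_0\in E}\sum_{e,e':\,e_0\in[e,e']}9^{|[e,e']|}|X_{ee'}| .
\end{gather*}
The last norm bounds the weighted sum over each row and over each column. Since $[e,e'']\subset[e,e']\cup[e',e'']$, it satisfies $\|XX'\|\le2\|X\|\|X'\|$.

Orient the edges, and use the differences of a function along the edges as coordinates. The functional $a_i-a_j$ is then a vector $\pi_f\in\{0,\pm1\}^E$ with support $f=[i,j]$. The matrix of $L$ is $I+A(x)$, where $A(x)=\sum_fx_f\pi_f\pi_f^T$. With $H=(I+A(x))^{-1}$ we have $Y(f,f')=\pi_f^TH\pi_{f'}$. A path $f$ has $r+1$ subpaths of length $|f|-r$, so
\[
\|A(x)\|\le\sum_{r\ge0}2(r+1)9^{-r}\|x\|_0\le3\|x\|_1 .
\]
For complex $x$ with $\|x\|_1\le\frac1{12}$, the Neumann series and $\|I\|=\|w^0\|_1=9$ give
\begin{equation}\label{ball}
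\|H-I\|\le6\|x\|_1,\qquad\|H\|\le10,\qquad\|w\|_1\le10 .
\end{equation}
For real $x$ in this ball, $L$ is positive definite.

Let $\langle f,f'\rangle$ be the edge set of the smallest subtree containing $f$ and $f'$, and put $Z(f,f')=\sum_{e\in f,\,e'\in f'}|H_{ee'}|$. Then $|Y(f,f')|\le Z(f,f')\le10\min(|f|,|f'|)$. For every edge $e_0$ we claim that
\begin{equation}\label{hull}
\sum_{f,f':\,e_0\in\langle f,f'\rangle}9^{|\langle f,f'\rangle|}\,|w_fw_{f'}|\,\min(|f|,|f'|)\,Z(f,f')\le3\|w\|_1^2\|H\|\le3000 .
\end{equation}
Indeed, $\langle f,f'\rangle\subset f\cup[e,e']\cup f'$ whenever $e\in f$ and $e'\in f'$. For the terms with $e_0\in f$, bound the minimum by $|f'|$ and sum successively over $f'\ni e'$, over $e'$, over $e\in f$ and over $f\ni e_0$. The terms with $e_0\in f'$ are symmetric. For the terms with $e_0\in[e,e']$, sum first over $f\ni e$ and $f'\ni e'$. Each of the three parts is at most $\|w\|_1^2\|H\|$.

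\begin{Lem}\label{lin}
We have $\cE(w^0)=0$. The differential $\Lambda$ of $\cE$ at $w^0$ satisfies $\|\Lambda x\|_0\ge\frac14\|x\|_1$. Moreover,
\[
\|\cE(w^0+x)-\Lambda x\|_0\le3.6\cdot10^7\,\|x\|_1^2\qquad\text{for }\|x\|_1\le\tfrac1{24}.
\]
\end{Lem}

\begin{proof}
At $w^0$ we have $H=I$, and \eqref{E} vanishes. In the derivative of \eqref{E}, the two terms containing the derivative of $H$ cancel. A path starting at $i$ contains one edge at $j$ if it ends at $j$, and two if it passes through $j$. Hence
\[
(\Lambda x)_f=(2|f|-3)x_f-2\sum_{f'\succ f}x_{f'},
\]
where $f'\succ f$ means that $f'$ strictly contains $f$ and shares an endpoint with it. Since $|2|f|-3|\ge|f|/2$, the first term has norm $\|\cdot\|_0$ at least $\frac12\|x\|_1$. Each $f'$ that occurs has $|f'|\ge2$, and it has two subpaths $f\prec f'$ of each smaller length. So the second term has norm at most $4\sum_{r\ge1}9^{-r}\cdot\frac12\|x\|_1=\frac14\|x\|_1$.

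In the double sum of \eqref{E}, each ordered pair of paths $(f,f')$ occurs for at most four pairs $\{i,j\}$, and $[i,j]\subset\langle f,f'\rangle$. By \eqref{ball} and \eqref{hull}, the holomorphic map $\cE$ therefore satisfies
\[
\|\cE\|_0\le21\cdot10+4\cdot10\cdot3000\le1.25\cdot10^5
\]
on the complex ball $\|x\|_1\le\frac1{12}$. By Cauchy's estimates, the remainder is at most $1.25\cdot10^5\sum_{r\ge2}(12\|x\|_1)^r$.
\end{proof}

\begin{Lem}\label{small}
For real $x$ with $\|x\|_1\le10^{-9}$ we have $\|C(w^0+x)\|_0\le10^5/D$.
\end{Lem}

\begin{proof}
We first estimate $\cG$ by a weighted Neumann series, in the spirit of Combes and Thomas \cite{CT}. Write $(L(\delta_s,\delta_t)/\sqrt{d_sd_t})_{s,t\in N}=I-U$, and put $\hat U_{st}=9^{|[s,t]|}|U_{st}|$. Root $T$ at the leaf $0$. If $s,t\in N$ and $t$ is a child of $s$, then $2|y_sy_t|/\sqrt{d_sd_t}\le D^{-1/2}(y_s^2/d_s+y_t^2)$. Moreover $\sum_i9^{|[s,i]|}|x_{si}|\le d_s\|x\|_0$. So the operator norm of $\hat U$ is at most $18D^{-1/2}+2\|x\|_0\le\frac12$.

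The matrix with entries $9^{|[s,t]|}\sqrt{d_sd_t}\,|\cG_{st}|$ is bounded entrywise by $\sum_{r\ge0}\hat U^r$, whose operator norm is at most $2$. Hence
\begin{equation}\label{G1}
|\cG_{st}|\le2/D,\qquad\sum_t9^{|[s,t]|}d_t\,\cG_{st}^2\le4/D .
\end{equation}
Fix an edge $e_0$, and let $\hat U_0$ be the part of $\hat U$ with $e_0\in[s,t]$. The sum of its entries is at most $20/D$, and hence so is its Hilbert--Schmidt norm. The corresponding part of $\hat U^r$ is bounded entrywise by $\sum_{q=0}^{r-1}\hat U^q\hat U_0\hat U^{r-1-q}$. As $\sum_r r2^{1-r}=4$, we obtain
\begin{equation}\label{G2}
\sum_{s,t:\,e_0\in[s,t]}9^{|[s,t]|}d_sd_t\,\cG_{st}^2\le(80/D)^2 .
\end{equation}

Now observe that
\[
2(a_s-a_i)(a_t-a_j)=(a_s-a_j)^2+(a_i-a_t)^2-(a_s-a_t)^2-(a_i-a_j)^2 .
\]
Let $f=[s,i]$ and $f'=[t,j]$. A term $b\,(a_s-a_i)(a_t-a_j)$ thus contributes at most $2|b|\,9^{|\langle f,f'\rangle|}$ to the sum defining $\|C\|_0$ at $e_0$. It contributes nothing unless $e_0\in\langle f,f'\rangle$. Each pair $(f,f')$ has four orientations. By \eqref{hull} and \eqref{G1}, the terms of \eqref{C} containing $Y$ contribute at most $2\cdot4\cdot(4/D)\cdot3000=96000/D$.

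In the other terms we may replace $|\cG_{st}\cG_{ij}|\le\frac12(\cG_{st}^2+\cG_{ij}^2)$ by $\cG_{st}^2$, by symmetry. We have $\langle f,f'\rangle\subset f\cup[s,t]\cup f'$ and $\sum_i9^{|[s,i]|}|w_{si}|\le10d_s$. By \eqref{G1}, the cases $e_0\in f$ and $e_0\in f'$ contribute at most $2\cdot20\cdot10\cdot4/D$ each. By \eqref{G2}, the case $e_0\in[s,t]$ contributes at most $2\cdot100\cdot(80/D)^2$. Together this is less than $4000/D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}(b) and (c)]
By Lemmas~\ref{lin} and~\ref{small}, the continuous map
\[
x\mapsto-\Lambda^{-1}\bigl(\cE(w^0+x)-\Lambda x+C(w^0+x)\bigr)
\]
sends the real ball $\|x\|_1\le10^{-9}$ into itself, since $4(3.6\cdot10^{-11}+10^{-10})<10^{-9}$. By Brouwer's theorem it has a fixed point. This solves \eqref{goal}, so $Q\otimes\bar L$ is an Einstein metric on $(S^3)^n$.

Let $f,f'$ be paths with $k$ common edges, so that $|\pi_f^T\pi_{f'}|=k$. There is a set of at most two edges of $f$ that meets every path $[e,e']$ with $e\in f\setminus f'$ and $e'\in f'$. Hence
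\[
\bigl||Y(f,f')|-k\bigr|\le(k+2)\|H-I\|\le6\cdot10^{-9}(k+2).
\]
So $|Y(f,f')|>\frac12$ if and only if $f$ and $f'$ share an edge. For distinct leaves $i,j,p$, the paths $[i,p]$ and $[j,p]$ share the edge at $p$. By Lemma~\ref{iso}(ii) the metric is therefore irreducible.

We also see that $\bar L$ determines which paths between leaves share an edge. This information determines $T$. Indeed, root $T$ at a leaf $0$, and let $i,j,l$ be distinct other leaves. Then $l$ fails to descend from the last common ancestor of $i$ and $j$ if and only if $[i,0]$ shares an edge with $[j,l]$ and $[j,0]$ shares an edge with $[i,l]$. Every inner vertex has at least two children. So we recover the sets of leaves below the inner vertices, and their inclusions give $T$. Part (b) now follows from Lemma~\ref{iso}(i).

For (c), let $n>3(D+2)$ and $k=\lfloor(n+1)/(D+2)\rfloor$. Take a path with $k$ vertices, and attach $D$ or $D+1$ leaves to each of the first $k-1$ vertices. Attach the rest of the $n+1$ leaves to the last vertex, which receives at least $D+2$ of them. This gives $2^{k-1}\ge c^n$ non-isomorphic trees, where $c=2^{1/(3(D+2))}$. For $4\le n\le3(D+2)$ we have $c^n\le2$, and it suffices to take $g_n$ and one metric from (a).
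\end{proof}

\begin{remark}
The proofs of Lemma~\ref{ricci}, Lemma~\ref{iso}(i),(ii) and Theorem~\ref{many} use only that $\ff$ is compact and simple, with $\sigma=2S/\dim\ff$. So Theorem~\ref{many} holds, with the same constants, on $F^n$ for every compact simply connected simple Lie group $F$.
\end{remark}

\end{document}
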